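\documentclass[12pt,a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\K{{\mathbb K}}
\def\CP{{\mathbb C\mathbb P}}
\def\OO{{\cal O}}
\def\kk{{\underline{k}}}
\def\1{\underline{1}}
\def\gm{{\mathfrak m}}
\def\ga{{\mathfrak a}}
\def\gb{{\mathfrak b}}
\def\gp{{\mathfrak g}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newenvironment{remark}
{\smallskip\noindent{\bf Remark\/}.}{\smallskip\par}

\title{In any dimension the Poincar\'e series of divisorial
valuations leaves only finitely many possibilities for their topology
\footnote{Math. Subject Class. 14B05, 13A18, 32S45. Keywords:
Poincar\'e series, divisorial valuations, volume, log discrepancy,
boundedness.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

In \cite{CDG}, Campillo, Delgado and Gusein-Zade recovered the
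combinatorial type of the minimal resolution of finitely many
divisorial valuations on $\OO_{\C^2,0}$ from their Poincar\'e series.
This is the divisorial counterpart of Yamamoto's theorem
\cite{yamamoto} on the Alexander polynomial of a plane curve
singularity, which is itself a Poincar\'e series by \cite{duke}. Their
proof reads the resolution graph off the product formula of
\cite{divisorial}. For a normal surface singularity, Cutkosky, Herzog
and Reguera \cite{CHR} obtained a result of the same kind for the
collection of all exceptional components of a resolution. In general
there is no formula to start from: the series may be irrational
\cite{CHR}, and the graded ring of a divisorial valuation need not be
finitely generated.

This paper treats an arbitrary finite collection of divisorial
valuations on an arbitrary normal algebraic singularity, of any
dimension. We prove that the collections with a given Poincar\'e series
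lie in a bounded family, and so have finitely many topological types
(Theorem~\ref{theo1}). One cannot ask for more. On $\C^n$ with $n\ge3$
the number of types sharing a series can be arbitrarily large, and it
can be infinite if the singularity is allowed to vary. The proof gives
no explicit bound.

Only two asymptotic coefficients of the series of each valuation are
used. The first is the volume, and the second bounds the log
discrepancy. We show that these two invariants already confine a
valuation to a bounded family, and that the volumes of divisorial
valuations of bounded log discrepancy satisfy the descending chain
condition (Theorem~\ref{theo2}). Thus Theorem~\ref{theo1} is a local
analogue of Matsusaka's big theorem \cite{matsusaka} in the form given
by Koll\'ar and Matsusaka \cite{KM}. Theorem~\ref{theo2} is a local
analogue of the theorems of Alexeev \cite{alexeev} and of Hacon,
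McKernan and Xu \cite{HMX1, HMX2} on volumes of log canonical pairs. The
results of \cite{XZ, HLQ} on local volumes are of a different nature:
they concern the minimum of the normalized volume on a varying log
terminal singularity. Here the singularity is fixed but arbitrary, and
all divisors over it are allowed.

Let $X\subset\C^N$ be a normal affine variety of dimension $n\ge 2$
passing through the origin, let $R$ be its coordinate ring, and let
$\gm=(z_1,\ldots,z_N)\subset R$. (Every normal isolated singularity is
the germ of such a variety \cite{artin}.) By a {\it divisorial
valuation\/} we mean the order of vanishing $v=\ord_E$ along a prime
divisor $E$ on a normal variety which maps birationally to $X$ and
contracts $E$ to the origin. For real $k$ put
$$
J_v(k)=\{f\in R: v(f)\ge k\},\qquad \ell_v(k)=\dim R/J_v(k).
$$
The ideal $J_v(k)$ contains a power of $\gm$, so one may equally well
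work in $\OO_{X,0}$. For a collection $v_1,\ldots,v_r$ and $\kk\in\Z^r$,
let $\ell(\kk)$ be the codimension of $\bigcap_i J_{v_i}(k_i)$. The
{\it Poincar\'e series\/} of the collection, as defined in \cite{CDG},
can be written as
\begin{equation}\label{eqP}
P(t_1,\ldots,t_r)=-\sum_{\kk\in\Z_{\ge0}^r}\
\sum_{S\subset\{1,\ldots,r\}}(-1)^{|S|}\,\ell(\kk+\1_S)\,
t_1^{k_1}\cdots t_r^{k_r},
\end{equation}
where $\1_S$ is the indicator vector of $S$. For one valuation this is
$P_v(t)=\sum_k\dim\bigl(J_v(k)/J_v(k+1)\bigr)t^k$.

The {\it level\/} of $v=\ord_E$ is the least $k$ for which there are
$f_1,\ldots,f_n\in R$, all of value $k$, such that $f_2/f_1,\ldots,
f_n/f_1$ restrict to algebraically independent functions on $E$. It is
finite, as one sees by writing a transcendence basis of $\C(E)$ with a
common denominator. If $v$ has level $k$, its centre on the blow-up of
$J_v(k)$ has dimension $n-1$. Hence $E$ appears on the normalized
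blow-up of an ideal containing $\gm^k$. Such ideals are parametrized by
a scheme of finite type, and in this sense valuations of bounded level
form a bounded family.

A {\it model\/} of a collection $v_i=\ord_{E_i}$ is a projective
modification $\pi:Y\to X$ with $Y$ normal which is an isomorphism over
$X\setminus\{0\}$ and on which all the $E_i$ appear. If the origin is a
smooth point or an isolated singularity, we shrink $X$ to make
$X\setminus\{0\}$ smooth, and we require in addition that $Y$ be smooth
and $\pi^{-1}(0)$ be a simple normal crossing divisor. Two models are
{\it homeomorphic\/} if there is a homeomorphism of germs
$(Y,\pi^{-1}(0))\to(Y',\pi'^{-1}(0))$ sending each $E_i$ to $E_i'$. Such
a homeomorphism descends to one of $(X,0)$. Having homeomorphic models
generates an equivalence relation on collections, whose classes are the
{\it topological types}.

\begin{theorem}\label{theo1}
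The collections of divisorial valuations on $(X,0)$ with a given
Poincar\'e series consist of valuations of bounded level and have
finitely many topological types.
\end{theorem}

The {\it volume\/} of $v$ is $\vol(v)=\lim_{k\to\infty}n!\,\ell_v(k)/k^n$.
By \cite{cutkosky}, this limit exists for every integer-valued valuation
centred at a closed point of a variety over an algebraically closed
field, in any characteristic.

For a rational $n$-form $\eta$ put $v(\eta)=1+\ord_E\eta$. For
$u=(u_1,\ldots,u_n)$ write $du=du_1\wedge\ldots\wedge du_n$ and
$d\log u=du/(u_1\cdots u_n)$. A wedge product of logarithmic
differentials has at most a simple pole along $E$, so
\begin{equation}\label{eqlog}
v(du)\ge v(u_1)+\ldots+v(u_n).
\end{equation}
The {\it Mather log discrepancy\/} of $v$ is the positive integer
$A(v)=\min_I v(dz_I)$, where $z_I$ runs over the $n$-tuples of
coordinates. For smooth $X$ it is the usual log discrepancy.

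\begin{theorem}\label{theo2}
Fix $a>0$ and consider the divisorial valuations $v$ on $(X,0)$ with
$A(v)\le a$. Their volumes contain no infinite strictly decreasing
sequence. Those of them which have a given volume are of bounded level.
\end{theorem}

The proofs rest on three lemmas. The following notation will be used
also in characteristic $p$, for subspaces of $R^{1/p^\nu}$ in place of
subspaces of $R$. For a subspace $V$ and $s>0$ put
$$
V_{\ge k}=\{f\in V: v(f)\ge k\},\qquad
Z(V)=s\int_0^\infty\dim(V/V_{\ge k})\,e^{-sk}\,dk .
$$
Then $Z(R)=P_v(e^{-s})$, and $s^nZ(R)\to\vol(v)$ as $s\to0$. Also
$Z(fV)=e^{-sv(f)}Z(V)$. For $U\subset V$ put
$$
Z(V/U)=Z(V)-Z(U)
=s\int_0^\infty\dim\bigl(V/(U+V_{\ge k})\bigr)\,e^{-sk}\,dk .
$$
Suppose that $V=U+\sum_j f_jV'$ with $v(f_j)\ge0$, and that
$U'\subset V'$ satisfies $f_jU'\subset U$ for all $j$. Then
$V/(U+V_{\ge k})$ is a quotient of
$\bigoplus_j V'/(U'+V'_{\ge k-v(f_j)})$, and therefore
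\begin{equation}\label{eqZ}
Z(V/U)\le\sum_j e^{-sv(f_j)}\,Z(V'/U').
\end{equation}

The first lemma consists of a form of Izumi's inequality and a Rees type
statement (cf.\ \cite{LX}).

\begin{lemma}\label{lem1}
Let $v$ and $v'$ be integer-valued valuations centred at the origin.
\newline
{\rm 1)} For every finite dimensional subspace $V\subset R$ there is a
constant $C_V$, independent of $v$, such that $v(f)\vol(v)\le C_V$ for
all nonzero $f\in V$.
\newline
{\rm 2)} If $v\ge v'$ on $R$ and $\vol(v)=\vol(v')>0$, then $v=v'$.
\end{lemma}

\begin{proof}
For $f\ne0$ one has $Z(R/fR)=(1-e^{-sv(f)})Z(R)$, whence
\begin{equation}\label{eqlim}
\lim_{s\to0}s^{n-1}Z(R/fR)=v(f)\vol(v).
\end{equation}
Choose a Noether normalization $\C[u_1,\ldots,u_n]\subset R$ with
$u_i\in\gm$, over which the module $R$ has, say, $d$ generators. The
norm $\varphi\in\C[u]$ of a nonzero $f\in V$ is a nonzero element of
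$fR$, and its degree is at most a number $\delta$ depending only on $V$.
For integers $k\ge1$,
$$
\dim R/(fR+J_v(k))\le d\,\dim\C[u]/\bigl((\varphi)+(u)^k\bigr)
\le d\,\delta\,k^{n-1}.
$$
Together with (\ref{eqlim}) this gives 1).

If $v\ge v'$, then $J_v(k)\supset J_{v'}(k)$, and (\ref{eqlim}) gives
$v(f)\vol(v)\le v'(f)\vol(v')$ for all $f\neq 0$. This proves 2).
\end{proof}

Next we describe how to specialize a valuation. Let $\K\supset\C$ be an
algebraically closed field and let $v=\ord_E$ be a divisorial valuation
on $R\otimes\K$. Choose a smooth affine $\K$-algebra
$B\supset R\otimes\K$, with the same field of fractions, in which $E$ is
defined by a prime element $x$. These data are defined over a subring
$D\subset\K$ finitely generated over $\Z$; we also allow $D$ to be
finitely generated over $\C$. After inverting an element of $D$ we may
assume two things. First, $B_D/xB_D$ is a free $D$-module. Second, for
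every homomorphism from $D$ to an algebraically closed field $\kappa$,
the fibre $R_\kappa$ is a normal domain of dimension $n$, the fibre
$B_\kappa\supset R_\kappa$ is a smooth domain with the same field of
fractions, and $x$ is a prime element of $B_\kappa$ dividing all the
$z_j$. The $x$-adic order is then a divisorial valuation $v_\kappa$ on
$R_\kappa$.

\begin{lemma}\label{lem2}
One has $\ell_{v_\kappa}(k)\le\ell_v(k)$ for all $\kappa$ and all $k$.
For each fixed $k$, equality holds over a dense open subset of
${\rm Spec}\,D$.
\end{lemma}

\begin{proof}
We may take $k$ to be a positive integer. Consider the map from the
module of polynomials in $z$ of degree less than $k$ over $D$ to the
free module $B_D/x^kB_D$. Its generic rank is $\ell_v(k)$, and its rank
over $\kappa$ is $\ell_{v_\kappa}(k)$.
\end{proof}

The third lemma relates the series $P_v$ to $A(v)$. Its first part is
close to the uniform approximation theorems of \cite{ELS, blum}; see
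\cite{datta} for positive characteristic.

\begin{lemma}\label{lem3}
There is a nonzero $c\in R$ (one may take $c=1$ for $X=\C^n$) such that
every divisorial valuation $v$ has the following properties.
\newline
{\rm 1)} $n!\,\ell_v(k)\le\vol(v)\,(k+A(v))^n$ for all $k\ge0$. In
particular, $\vol(v)\ge n!/(1+A(v))^n>0$.
\newline
{\rm 2)} The number
$$
b(v)=\liminf_{s\to0}\ \frac1s\left(\frac{s^nP_v(e^{-s})}{\vol(v)}-1\right)
$$
satisfies $\frac12A(v)-v(c)\le b(v)\le A(v)$.
\end{lemma}

\begin{proof}
We reduce modulo $p$, compare $R^{1/p}$ with the subring generated over
$R$ by the $p$-th roots of $n$ suitable functions, and let $p$ tend to
infinity.

The smooth locus $X_{\rm reg}$ is quasi-affine, so it carries a rational
$n$-form $\eta_0$ without zeros. Let $\Lambda$ be the polar divisor of
$\eta_0$ on $X$. If $\eta$ is regular on $X_{\rm reg}$, then
$\eta/\eta_0$ lies in $R$ by normality, and its divisor is at least
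$\Lambda$. Fix $I_0$ with $dz_{I_0}\ne0$ and put $c=dz_{I_0}/\eta_0$.
Writing $A=A(v)$, we have
\begin{equation}\label{eqeta}
v(\eta_0)\ge A-v(c).
\end{equation}

a) {\it Choice of the functions.} Let $u_1,\ldots,u_n$ be local
coordinates at a general point of $E$, with $u_1$ an equation of $E$.
Then $v(d\log u)=0$. Write each $u_i$ as a ratio of elements of $\gm$
and expand $d\log u$. By (\ref{eqlog}), some term of the expansion has
value $0$. So there are $y_1,\ldots,y_n\in\gm$ with
\begin{equation}\label{eqy}
v(dy)=v(y_1)+\ldots+v(y_n).
\end{equation}
Again by (\ref{eqlog}), this property survives the addition to $y_i$ of
elements of $\gm^L$, where $L>\max v(y_i)$.

Add to each $y_i$ a general linear combination of the monomials in $z$
of degrees $L$, $L+1$, $L+2$. These combinations realize all $2$-jets at
every point of $X_{\rm reg}\setminus\{0\}$. In the space of $2$-jets of
maps $y$, the vanishing of the Jacobian ${\rm Jac}$ defines an
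irreducible hypersurface. The form
$dy_1\wedge\ldots\wedge dy_{n-1}\wedge d\,{\rm Jac}$ does not vanish
identically on it, as the fold $(u_1,\ldots,u_{n-1},u_n^2)$ shows. Put
$$
\theta=dy/\eta_0,\qquad
g=(dy_1\wedge\ldots\wedge dy_{n-1}\wedge d\theta)/\eta_0 ,
$$
and let $\Gamma$ be the divisor of $dy$ on $X$, so that
${\rm div}\,\theta=\Gamma+\Lambda$. A dimension count now shows that
$\Gamma$ is reduced and that neither $c$ nor $g$ vanishes on a component
of $\Gamma$.

At a general point of a component of $\Gamma$, the functions
$y_1,\ldots,y_{n-1},\theta$ are local coordinates, and
$y_n=\psi(y_1,\ldots,y_{n-1})+\theta^2\cdot{\rm unit}$. Hence the closure
of $y(\Gamma)$ is a hypersurface in $\C^n$. If $\Delta$ is its reduced
equation ($\Delta=1$ when $\Gamma=0$), then $\Delta(y)$ vanishes to
order exactly $2$ along each component of $\Gamma$. Let $\gp$ be the
ideal of $\Gamma$. Since ${\rm div}\,c\ge\Lambda$, normality gives
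\begin{equation}\label{eqfold}
c^2\Delta(y)=\theta^2h,\qquad c\,\gp\subset\theta R,
\end{equation}
where $h\in R$ vanishes on no component of $\Gamma$.

Put $\gb=\gp+cghR$. Then $\dim R/\gp\le n-1$ and $\dim R/\gb\le n-2$. By
Noether normalization there is a number $d$ with the following property:
\begin{itemize}
\item[$(*)$] $R/\gp$ and $R/\gb$ are modules with $d$ generators over
algebras generated by $n-1$ and by $n-2$ elements of $\gm$ respectively.
\end{itemize}

b) {\it Reduction modulo $p$.} Take $D\subset\C$ finitely generated over
$\Z$ as in Lemma~\ref{lem2}, and so large that all the objects above are
defined over $D$. After localizing $D$, every specialization retains the
definitions of $c$, $\theta$, $g$, the relations (\ref{eqfold}), the
property $(*)$, the absence of zeros of $\eta_0$ on the smooth locus,
and the values of $v$ on $y_i$, $\theta$, $c$ and $dz_I$. By
Lemma~\ref{lem2} there are specializations $\kappa_j$ of odd
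characteristics $p_j\to\infty$ such that
\begin{equation}\label{eqagree}
\ell_{v_{\kappa_j}}(k)=\ell_v(k)\quad\mbox{for }k\le j .
\end{equation}

Fix one of them, $\kappa$, of characteristic $p$. When working over
$\kappa$ we keep the notation $R$, $v$, and write $\ell_\kappa$,
$\vol_\kappa$, $P_\kappa$ for the invariants of $v_\kappa$. For
$q=p^\nu$ let $M=R^{1/q}$. The valuation extends uniquely to $M$, and
$\dim M/M_{\ge k}=\ell_\kappa(qk)$.

We use the Cartier operator $T$ on rational $n$-forms (see
\cite[\S1.3]{BK}). It is additive and $T(f^p\eta)=fT(\eta)$. If
$du\ne0$, then $u$ is a $p$-basis of the function field, and
$T(u^\alpha d\log u)$ equals $u^{\alpha/p}d\log u$ when $p$ divides
$\alpha\in\Z^n$ and is zero otherwise. Applying this to local
coordinates at a general point of a prime divisor $G$ on a normal model,
one gets
$$
1+\ord_G T(\eta)\ge(1+\ord_G\eta)/p .
$$
Thus $v(T\eta)\ge v(\eta)/p$, and $T$ preserves the forms regular on
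$X_{\rm reg}$.

Let $u\in R^n$ with $du\ne0$, and let $f\in R$. The coefficients of the
unique expansion $f^{1/q}=\sum_{0\le\alpha_i<q}r_\alpha u^{\alpha/q}$
over the function field are given by
$$
r_\alpha\,du=T^\nu\Bigl(f\prod_i u_i^{q-1-\alpha_i}\,du\Bigr).
$$
Consequently
\begin{equation}\label{eqcartier}
v(r_\alpha)\ge v(f^{1/q})-v(du),\qquad
(du/\eta_0)\,M\subset R[u^{1/q}] .
\end{equation}
The inclusion, which is of Lipman--Sathaye type \cite{LS}, holds
trivially for $du=0$ as well.

c) {\it Upper bounds.} Take $u=z_I$ with $v(du)=A$. The $R$-module
$R[u^{1/q}]$ is free of rank $q^n$. By (\ref{eqcartier}), its elements
of value at least $k+A$ have all coefficients of value at least $k$.
Hence $q^n\ell_\kappa(k)\le\ell_\kappa(q(k+A))$. Taking $u=z_{I_0}$
instead, we get $cM\subset R[u^{1/q}]$, and hence
$\ell_\kappa(q(k-v(c)))\le q^n\ell_\kappa(k)$. Letting $q\to\infty$
gives, for $k\ge 0$,
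\begin{equation}\label{eqtwo}
\vol_\kappa\cdot\max(k-v(c),0)^n\le n!\,\ell_\kappa(k)
\le\vol_\kappa\cdot(k+A)^n .
\end{equation}
Integration yields
\begin{equation}\label{eqtwoZ}
\vol_\kappa\cdot s^{-n}e^{-v(c)s}\le P_\kappa(e^{-s})
\le\vol_\kappa\cdot s^{-n}e^{As}.
\end{equation}

By (\ref{eqagree}) and (\ref{eqtwo}), for $j\ge k>v(c)$ the number
$\vol_{\kappa_j}$ lies between $n!\,\ell_v(k)/(k+A)^n$ and
$n!\,\ell_v(k)/(k-v(c))^n$. Therefore $\vol_{\kappa_j}\to\vol(v)$. For
fixed $s$, dominated convergence and (\ref{eqtwoZ}) give respectively
\begin{equation}\label{eqconv}
P_{\kappa_j}(e^{-s})\to P_v(e^{-s}),\qquad
p_j^{-n}P_{\kappa_j}(e^{-s/p_j})\to\vol(v)\,s^{-n}.
\end{equation}
Passing to the limit in (\ref{eqtwo}) and (\ref{eqtwoZ}), we obtain
statement 1) and the inequality $b(v)\le A$.

d) {\it The lower bound.} Now let $q=p$ and $0<s\le1$. Put
$$
F=R[y^{1/p}],\qquad \tau=\theta^{1/p},\qquad \gamma=c^{1/p},\qquad
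F_i=F+\tau^iM .
$$
Then $F_0=M$, and $F_p=F$ by (\ref{eqcartier}). Thus
\begin{equation}\label{eqsum}
P_\kappa(e^{-s/p})=Z(M)=Z(F)+\sum_{i=0}^{p-1}Z(F_i/F_{i+1}).
\end{equation}
Inequality (\ref{eqZ}) gives
\begin{equation}\label{eqF}
Z(F)\le P_\kappa(e^{-s})\prod_{i=1}^n\ \sum_{\alpha=0}^{p-1}
e^{-s\alpha v(y_i)/p}
\end{equation}
and, for every $i$,
\begin{equation}\label{eqodd}
Z(F_i/F_{i+1})\le Z(M/\tau M)\le\frac{s\,v(\theta)}{p}\,Z(M).
\end{equation}

For even $i=2m<p$ there is a better estimate, which comes from the
double vanishing of $\Delta(y)$. The element $\delta=\Delta(y)^{m/p}$
lies in the ring $F$. By (\ref{eqfold}),
$\tau^ih^{m/p}=\gamma^i\delta$. It follows that $\tau^ih\in\delta M$ and
$c\delta\in\tau^iM$. Applying (\ref{eqcartier}) to
$u=(y_1,\ldots,y_{n-1},\theta)$, we also have $gM\subset F+\tau M$.
Therefore
$$
\tau^i\,cgh\,M\subset c\delta\,gM\subset c\delta\,(F+\tau M)
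\subset F_{i+1}.
$$
So $Z(F_i/F_{i+1})\le Z(M/U)$, where $U=\tau M+cghM$.

Let $U'=\gp^{1/p}+cghM$. By (\ref{eqfold}), $\gamma U'\subset U$.
Inserting $U+\gamma M$ between $U$ and $M$ and using (\ref{eqZ}), we get
$$
Z(M/U)\le Z(M/\gamma M)+Z(M/U').
$$
The $R$-module $M/U'$ is annihilated by $\gb$. It is a quotient of
$(R/\gp)^{1/p}$, so by $(*)$ it has $dp^{n-1}$ generators. Again by
$(*)$, $\dim R/(\gb+J_v(k))\le dk^{n-2}$ for integers $k\ge1$. Hence
$Z(M/U')\le dp^{n-1}Z(R/\gb)\le Cp^{n-1}s^{2-n}$, where $C$ depends only
on $d$ and $n$, and in particular not on $p$. For even $i$ we have shown
that
\begin{equation}\label{eqeven}
Z(F_i/F_{i+1})\le\frac{s\,v(c)}{p}\,Z(M)+Cp^{n-1}s^{2-n}.
\end{equation}

In (\ref{eqsum}) use (\ref{eqF}), use (\ref{eqodd}) for the $(p-1)/2$
odd indices, and use (\ref{eqeven}) for the $(p+1)/2$ even ones. Divide
by $p^n$, put $\kappa=\kappa_j$ and let $j\to\infty$ with $s$ fixed. By
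(\ref{eqconv}), we obtain in characteristic zero
$$
\frac{\vol(v)}{s^{n}}\left(1-\frac{v(\theta)+v(c)}{2}\,s\right)
\le P_v(e^{-s})\prod_{i=1}^n\frac{1-e^{-sv(y_i)}}{s\,v(y_i)}+Cs^{2-n}.
$$
Expanding at $s=0$ and using (\ref{eqy}) and (\ref{eqeta}), we conclude
that
$$
2b(v)\ge\sum_i v(y_i)-v(\theta)-v(c)=v(\eta_0)-v(c)\ge A-2v(c).
$$
This completes the proof of the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo2}]
Let $v_1,v_2,\ldots$ be divisorial valuations with $A(v_i)\le a$ whose
volumes do not increase, and let $\mu=\lim\vol(v_i)$. Both assertions
will follow if we find a subsequence of bounded level on which the
volume equals $\mu$. We take a generic limit by means of an ultrafilter,
as was done for log canonical thresholds in \cite{dFM}. Generic limits
of valuation ideals were used in \cite{blum}.

Fix a nonprincipal ultrafilter on the set of indices. ``For almost all
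$i$'' will mean for all $i$ in some member of the ultrafilter. Let $\K$
be the corresponding ultrapower of $\C$; it is an algebraically closed
field containing $\C$. An element $f\in R\otimes\K$ is represented by a
sequence $f^{(i)}$ lying in a finite dimensional subspace of $R$.
Rational functions and forms over $\K$ have representatives too, and any
identity between them holds for the representatives for almost all $i$.

By Lemma~\ref{lem3}, $\mu\ge n!/(1+a)^n>0$. Lemma~\ref{lem1} then shows
that for $f\ne0$ the integers $v_i(f^{(i)})$ are bounded for almost all
$i$. So they take a single value $w(f)$ for almost all $i$. This defines
an integer-valued valuation $w$ on $R\otimes\K$, trivial on $\K$ and
centred at the origin.

First we check that
\begin{equation}\label{eqw}
\vol(w)\le\mu .
\end{equation}
Fix an integer $k\geq 1$ and let $V\subset R$ be spanned by the
monomials of degree less than $k$. The dimension of $V\cap J_{v_i}(k)$
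is the same for almost all $i$. Bases of these spaces represent linearly
independent elements of $(V\otimes\K)\cap J_w(k)$. Hence
$$
n!\,\ell_w(k)\le n!\,\ell_{v_i}(k)\le\vol(v_i)(k+a)^n
$$
for almost all $i$. Thus $n!\,\ell_w(k)\le\mu(k+a)^n$ for every $k$,
which gives (\ref{eqw}).

Next we show that $w$ is a multiple of a divisorial valuation, by
Zariski's procedure of blowing up centres. There is an $I$ with
$A(v_i)=v_i(dz_I)$ for almost all $i$. Let $Y\to X_\K$ be a birational
morphism from a smooth variety on which $w$ has a centre, for instance a
resolution. Let $u_1,\ldots,u_n$ be local coordinates at a general point
of this centre, and put $\varphi=dz_I/du$. The number $w(\varphi)$ does
not depend on the choice of coordinates. By (\ref{eqlog}), for almost
all $i$,
$$
w(\varphi)=A(v_i)-v_i(du^{(i)})\le a-\sum_j w(u_j)\le a .
$$
Suppose that the centre has codimension $m\ge2$. Remove its singular
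locus and blow it up. This multiplies $\varphi$ by the $(m-1)$-st power
of an equation of the exceptional divisor, and so raises $w(\varphi)$ by
at least $1$. After finitely many steps, therefore, the centre is a
divisor $E$. Then $w=\lambda\ord_E$ for a positive integer $\lambda$.

Choose $B$ and $x$ for $\ord_E$ as in Lemma~\ref{lem2}, with
$D\subset\K$ finitely generated over $\C$. Choose also
$f_1,\ldots,f_n\in R\otimes\K$, of a common value $k_0$ under $w$, whose
ratios define a dominant rational map from $E$ to affine $(n-1)$-space.
After enlarging and localizing $D$, this map is defined over $D$ and is
dominant in every specialization. For almost all $i$, passing to the
$i$-th representatives of the generators of $D$ defines a $\C$-algebra
homomorphism $D\to\C$. Let $v_i'$ be the corresponding specialization of
$\ord_E$. It is the $x^{(i)}$-adic order on the ring
$B^{(i)}\subset\C(X)$ generated by the representatives of the generators
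of $B$.

The valuation $w$ is nonnegative on the finitely many generators of $B$,
and $w(x)=\lambda$. So for almost all $i$ the valuation $v_i$ is
nonnegative on $B^{(i)}$, and $v_i(x^{(i)})=\lambda$. For these $i$ we
have $v_i\ge\lambda v_i'$ on the whole of $R$. By Lemma~\ref{lem2} and
(\ref{eqw}),
$$
\mu\le\vol(v_i)\le\vol(\lambda v_i')\le\vol(w)\le\mu .
$$
All these numbers are thus equal, and Lemma~\ref{lem1} gives
$v_i=\lambda v_i'$. In particular $v_i$ and $v_i'$ have the same
divisor. The functions $f_1^{(i)},\ldots,f_n^{(i)}$ now show that the
level of $v_i$ is at most $k_0$ for almost all $i$.
\end{proof}

\begin{remark}
If $X$ is log terminal, Theorem~\ref{theo2} holds also with the usual
log discrepancy $A_X(v)$. Indeed, $A(v)-A_X(v)$ is a fixed multiple of
the value of $v$ on a fixed nonzero ideal. This value is at most a
constant times $A_X(v)$ by the Izumi type inequality of
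\cite[Theorem~3.1]{li}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{theo1}]
We first check that the series of a collection determines the series of
each member. Fix $k_1$ and put
$$
\rho(k_2,\ldots,k_r)=\ell(k_1+1,k_2,\ldots,k_r)-\ell(k_1,k_2,\ldots,k_r).
$$
By the Izumi--Rees theorem \cite{rees}, any divisorial valuation centred
at a normal point is at most a constant multiple of any other. Hence
$\rho$ vanishes as soon as one of its arguments is large. The
coefficients of (\ref{eqP}) with the given $k_1$ are the mixed
differences of $\rho$. Only finitely many of them are nonzero, and their
sum telescopes to $\rho(0,\ldots,0)$. Thus $P(t,1,\ldots,1)=P_{v_1}(t)$,
and likewise for the other members.

Consequently $P$ determines the numbers $\vol(v_i)>0$ and
$b(v_i)<\infty$. By Lemmas~\ref{lem3} and~\ref{lem1},
$$
A(v_i)\le 2b(v_i)+2v_i(c)\le 2b(v_i)+\frac{C_X}{\vol(v_i)},
$$
where $C_X$ depends only on $X$. So $P$ fixes the volumes and bounds the
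log discrepancies. By Theorem~\ref{theo2}, the levels $k_i$ of the $v_i$
are at most a number $k$ depending only on $X$ and $P$.

It remains to count topological types. The ideal
$\ga=\prod_i J_{v_i}(k_i)$ satisfies $\gm^{rk}\subset\ga\subset\gm$. Each
of its factors is invertible on its normalized blow-up, so all the $E_i$
appear there. The ideals between $\gm^{rk}$ and $\gm$ are parametrized
by a scheme of finite type. Over a geometric generic point of this
scheme take the normalized blow-up. If $X\setminus\{0\}$ is smooth,
resolve it further so that the fibre over the origin has simple normal
crossings. Spread this modification out, together with the components of
its exceptional divisor, and continue by Noetherian induction. We obtain
finitely many algebraic families of modifications, with labelled
exceptional components, such that every collection with the series $P$
has a model among their fibres.

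By Hardt's triviality theorem \cite{hardt}, the base of each family is a
finite union of semialgebraic sets over which the family, together with
the labelled components, is topologically trivial. Over each of these
sets there are finitely many ways to choose $E_1,\ldots,E_r$ among the
components. The theorem follows.
\end{proof}

\begin{remark}
For $n\ge3$, finiteness in Theorem~\ref{theo1} cannot be improved to
uniqueness, or to a bound independent of the series. Let $X=\C^n$, let
$\phi(z_1,z_2,z_3)$ be an irreducible form of degree $d\ge2$, and let
$m\ge1$. Blow up the origin and let $W$ be the hypersurface $\{\phi=0\}$
in the exceptional divisor. Let $v$ be the monomial valuation at the
generic point of $W$ with weights $1$ and $m$ on the local parameters
$z_1$ and $\phi/z_1^d$. Expanding polynomials in powers of $\phi$, one
sees that the graded ring of $v$ is the polynomial ring over
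$\C[z]/(\phi)$ in one variable of degree $d+m$. Hence
$$
P_v(t)=\frac{1-t^d}{(1-t)^n(1-t^{d+m})},\qquad
\vol(v)=\frac{d}{d+m},\qquad A(v)=n+m .
$$
The divisor of $v$ is birational to the product of the plane curve
$\{\phi=0\}$ and $\CP^{n-2}$. On every model its first Betti number is
twice the geometric genus of this curve, so the genus is an invariant of
the topological type. Irreducible plane curves of degree $d$ take all
genera from $0$ to $(d-1)(d-2)/2$, while the series depends only on $d$
and $m$.

The same valuations show that neither invariant in Theorem~\ref{theo2}
can be dropped. For $m=d$ the volume is always $1/2$. For $m=1$ the log
discrepancy is always $n+1$, and the volumes $d/(d+1)$ violate the
ascending chain condition. In both cases there are infinitely many
topological types.

Finally, the singularity has to be fixed. Let the curve $\{\phi=0\}$ be
smooth and let $X_d=\{\phi+z_4^2=0\}\subset\C^4$. The weights
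$(1,1,1,d)$ define a divisorial valuation on $X_d$ with the graded ring
$\C[z_1,\ldots,z_4]/(\phi)$. Its divisor is birationally ruled over a
curve of genus $(d-1)(d-2)/2$. Yet for every $d$ its Poincar\'e series
is $(1-t)^{-3}$, the series of the order valuation on $\C^3$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{alexeev} V.~Alexeev. Boundedness and $K^2$ for log surfaces.
Internat. J. Math. 5 (1994).

\bibitem{artin} M.~Artin. Algebraic approximation of structures over
complete local rings. Publ. Math. IH\'ES 36 (1969).

\bibitem{blum} H.~Blum. Existence of valuations with smallest normalized
volume. Compos. Math. 154 (2018).

\bibitem{BK} M.~Brion, S.~Kumar. Frobenius splitting methods in geometry
and representation theory. Birkh\"auser, 2005.

\bibitem{duke} A.~Campillo, F.~Delgado, S.M.~Gusein-Zade. The Alexander
polynomial of a plane curve singularity via the ring of functions on it.
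Duke Math. J. 117 (2003).

\bibitem{CDG} A.~Campillo, F.~Delgado, S.M.~Gusein-Zade. The Poincar\'e
series of divisorial valuations in the plane defines the topology of the
set of divisors. Preprint, arXiv, June 2008.

\bibitem{cutkosky} S.D.~Cutkosky. Multiplicities associated to graded
families of ideals. Algebra Number Theory 7 (2013).

\bibitem{CHR} S.D.~Cutkosky, J.~Herzog, A.~Reguera. Poincar\'e series of
resolutions of surface singularities. Trans. Amer. Math. Soc. 356
(2004).

\bibitem{datta} R.~Datta. Uniform approximation of Abhyankar valuation
ideals in function fields of prime characteristic. arXiv:1705.00447.

\bibitem{dFM} T.~de Fernex, M.~Musta\c{t}\u{a}. Limits of log canonical
thresholds. Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem{divisorial} F.~Delgado, S.M.~Gusein-Zade. Poincar\'e series for
several plane divisorial valuations. Proc. Edinb. Math. Soc. 46 (2003).

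\bibitem{ELS} L.~Ein, R.~Lazarsfeld, K.E.~Smith. Uniform approximation
of Abhyankar valuation ideals in smooth function fields. Amer. J. Math.
125 (2003).

\bibitem{HMX1} C.~Hacon, J.~McKernan, C.~Xu. ACC for log canonical
thresholds. Ann. of Math. 180 (2014).

\bibitem{HMX2} C.~Hacon, J.~McKernan, C.~Xu. Boundedness of moduli of
varieties of general type. J. Eur. Math. Soc. 20 (2018).

\bibitem{HLQ} J.~Han, J.~Liu, L.~Qi. ACC for local volumes.
arXiv:2408.15090.

\bibitem{hardt} R.~Hardt. Semi-algebraic local-triviality in
semi-algebraic mappings. Amer. J. Math. 102 (1980).

\bibitem{KM} J.~Koll\'ar, T.~Matsusaka. Riemann--Roch type inequalities.
Amer. J. Math. 105 (1983).

\bibitem{li} C.~Li. Minimizing normalized volumes of valuations. Math.
Z. 289 (2018).

\bibitem{LX} C.~Li, C.~Xu. Stability of valuations and Koll\'ar
components. J. Eur. Math. Soc. 22 (2020).

\bibitem{LS} J.~Lipman, A.~Sathaye. Jacobian ideals and a theorem of
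Brian\c{c}on--Skoda. Michigan Math. J. 28 (1981).

\bibitem{matsusaka} T.~Matsusaka. Polarized varieties with a given
Hilbert polynomial. Amer. J. Math. 94 (1972).

\bibitem{rees} D.~Rees. Izumi's theorem. In: Commutative algebra
(Berkeley, 1987), Springer, 1989.

\bibitem{XZ} C.~Xu, Z.~Zhuang. Boundedness of log Fano cone
singularities and discreteness of local volumes. arXiv:2404.17134.

\bibitem{yamamoto} M.~Yamamoto. Classification of isolated algebraic
singularities by their Alexander polynomials. Topology 23 (1984).

\end{thebibliography}

\end{document}
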